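\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\title{The exact probabilistic intuition for\\ Waiter-Client and Client-Waiter games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $(1:q)$ Waiter-Client or Client-Waiter game, Waiter repeatedly offers $q+1$ elements of a finite board, and Client keeps one of them. The probabilistic intuition predicts that Client's final set behaves like a random set of density $1/(q+1)$. We prove that Waiter can enforce this prediction on every board and for every bias. For any $1$-Lipschitz function of Client's set, monotone or not, Waiter can secure its expected value on the random set up to an error of $O(m^{2/3})$, where $m$ is the number of rounds. If the density may vary by a factor of $1\pm\eps$, the error is $O(\eps^{-2})$, independently of the board and the bias. Both errors are optimal up to a constant factor, for every $q$.

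It follows that Waiter can force every increasing property which holds with high probability at density $(1-\eps)/(q+1)$. The best previous general result lost a constant factor in the density. A corresponding statement holds for Client-Waiter games. As applications, we determine sharp thresholds and asymptotically exact threshold biases for several spanning structures. For instance, the threshold bias of the Waiter-Client game on $K_n$ for the square of a Hamilton cycle is $(1+o(1))\sqrt{n/e}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

One of the guiding principles of the theory of positional games is that a game between two perfect players often has the same outcome as a game between two random players. This \emph{probabilistic intuition} originates in the work of Erd\H{o}s and Selfridge~\cite{ES} and of Chv\'atal and Erd\H{o}s~\cite{CE}, and is a main theme of the monographs~\cite{TTT,HKSS}. For Maker-Breaker games it is asymptotically exact in some cases, such as connectivity~\cite{GS} and Hamiltonicity~\cite{Kri}, and far from the truth in others, such as the triangle game~\cite{CE}.

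This paper concerns two classes of games introduced by Beck~\cite{Beck}, who called them Picker-Chooser and Chooser-Picker. Let $X$ be a finite set, let $q$ be a positive integer, and put $m=\lfloor |X|/(q+1)\rfloor$. The $(1:q)$ \emph{Waiter-Client} game on $X$ lasts $m$ rounds. In each of them Waiter offers $q+1$ free elements, Client keeps one, and Waiter takes the rest. Any elements left over at the end go to Waiter. We write $C$ for Client's final set. Given an increasing family $\cF\subseteq 2^X$, Waiter wins the game $(X,\cF)$ if $C\in\cF$, and Client wins otherwise. In the $(1:q)$ \emph{Client-Waiter} game $(X,\cF)$, it is Client who wins if $C\in\cF$. Here an offer may have any size between $1$ and $q+1$, and play continues until no element is free.

All of our strategies for Waiter offer exactly $q+1$ elements in each of the first $m$ rounds, and then make one last offer of the leftover elements if the rules require it. So when we say that Waiter \emph{can force} something, the statement holds under both sets of rules.

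Let $X_p$ denote the random subset of $X$ which contains each element independently with probability $p$. Throughout the paper,
$$
\theta=\frac1{q+1}.
$$
The probabilistic intuition compares $C$ with $X_\theta$. This comparison has been carried out one game at a time: for cliques~\cite{Beck,TTT}, for fixed subgraphs~\cite{BHL,Nen23}, for large components and cycles~\cite{BHKL,DK}, and for planarity, colourability and minors~\cite{HKTminor}. Hefetz, Krivelevich and Tan~\cite{HKT} treated Hamiltonicity on the random graph $\cG(n,p)$. They proved that, for fixed $q$, the sharp threshold is $(q+1)\log n/n$ in the Client-Waiter game, exactly as predicted, and $\log n/n$ in the Waiter-Client game, where Waiter does better than predicted.

Recently Nenadov~\cite{Nen26} obtained a result for all increasing families. If $\Prob[X_{p_c}\in\cF]=1/2$, then Waiter wins the $(1:q)$ Waiter-Client game $(X,\cF)$ whenever $q+1\leqslant 1/(128p_c)$. This gives a lower bound on the \emph{threshold bias}, the largest $q$ for which Waiter wins, and in many cases it determines its order of magnitude. Because of the constant factor, it does not locate sharp thresholds, and it gives no information about the unbiased game at its natural density $1/2$. It also does not cover Client-Waiter games or non-monotone goals.

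We show that Waiter can always achieve what the intuition predicts, at the predicted density. Call $f:2^X\to\mathbb R$ \emph{Lipschitz} if $|f(A)-f(B)|\leqslant|A\triangle B|$ for all $A,B\subseteq X$. No monotonicity is assumed in our first two results, and $K$ denotes an absolute constant.

\begin{theorem}\label{thm:exact}
Let $q$ be a positive integer, let $X$ be a finite set with $m=\lfloor|X|/(q+1)\rfloor\geqslant1$, and let $f:2^X\to\mathbb R$ be Lipschitz. Then Waiter can force
$$
f(C)\geqslant \E[f(X_\theta)]-Km^{2/3}.
$$
\end{theorem}

To interpret this, fix a deterministic strategy for Client, and let $f(A)$ be the Hamming distance from $A$ to the family of sets with which this strategy can finish. Then $f(C)=0$ always. Hence, whatever strategy Client adopts, Waiter can steer him to within $O(m^{2/3})$ elements of a random set, on average.

An error which grows with the board is too large when the goal is a property such as containing a spanning subgraph. Our second result removes this dependence, at the price of a little slack in the density. Given $\eps$, let $X^-\subseteq X^+$ be the standard coupling of $X_{(1-\eps)\theta}$ and $X_{(1+\eps)\theta}$, in which the elements of $X$ behave independently.

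\begin{theorem}\label{thm:sandwich}
Let $q$ be a positive integer, let $X$ be a finite set, let $f:2^X\to\mathbb R$ be Lipschitz and let $0<\eps\leqslant1/2$. Then Waiter can force
$$
f(C)\geqslant \E\Big[\min_{X^-\subseteq A\subseteq X^+}f(A)\Big]-K\eps^{-2}.
$$
\end{theorem}

Thus Client's set can be sandwiched between two random sets of nearly equal density, up to a bounded number of exceptional elements (see Corollary~\ref{cor:property}). Both error terms are best possible for every bias, even for increasing functions.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for the $(1:q)$ Waiter-Client game, for every positive integer $q$.
\begin{itemize}
\item[(i)] For every $m\geqslant144$ there are a set $X$ of size $m(q+1)$ and an increasing Lipschitz function $f$ for which Client can ensure $f(C)\leqslant\E[f(X_\theta)]-cm^{2/3}$.
\item[(ii)] For every $0<\eps\leqslant1/288$ there are a set $X$ and an increasing Lipschitz function $f$ for which Client can ensure $f(C)\leqslant\E[f(X^-)]-c\eps^{-2}$.
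\end{itemize}
\end{theorem}

Theorem~\ref{thm:sandwich} yields winning criteria for both games, in which the size of the board plays no role.

\begin{theorem}\label{thm:criteria}
For every $0<\eps<1$ there is $k=k(\eps)=O(\eps^{-2}\log(2/\eps))$ such that the following holds for every positive integer $q$, every finite set $X$ and every increasing family $\cF\subseteq2^X$.
\begin{itemize}
\item[(i)] If $\Prob[X_{(1-\eps)\theta}\in\cF]\geqslant1-2^{-k}$, then Waiter wins the $(1:q)$ Waiter-Client game $(X,\cF)$.
\item[(ii)] If $\Prob[X_{(1+\eps)\theta}\in\cF]\leqslant(q+1)^{-k}$, then Waiter wins the $(1:q)$ Client-Waiter game $(X,\cF)$.
\end{itemize}
\end{theorem}

The bound in (ii) has to depend on $q$, since Client wins if $\cF$ consists of the sets containing one given element. Part (ii) contains Waiter's side of the Client-Waiter theorem of~\cite{HKT}, and Client's side of that theorem shows that $1+\eps$ cannot be replaced with $1-\eps$. The density in part (i) is optimal too. Indeed, (i) matches the first moment bound for Client whenever the first moment gives the sharp threshold in the random model, as we now explain.

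Let $\cG^{(r)}(n,p)$ be the binomial random $r$-uniform hypergraph. For an $r$-uniform hypergraph $H$ on $n$ vertices, let $N(H)$ be the number of its copies in the complete one, and let $p_H=N(H)^{-1/e(H)}$. In the \emph{$H$-game} on $G$, the board is $E(G)$ and $\cF$ consists of the edge sets which contain a copy of $H$.

\begin{theorem}\label{thm:H}
Let $H=H(n)$ be a sequence of $r$-uniform hypergraphs on $n$ vertices with $e(H)\to\infty$. Suppose that, for every fixed $\eps>0$, a.a.s.\ $\cG^{(r)}(n,\min\{1,(1+\eps)p_H\})$ contains a copy of $H$. Let $q=q(n)$ be any sequence of positive integers, let $p=p(n)\in[0,1]$ and fix $\eps>0$. Then the $(1:q)$ Waiter-Client $H$-game on $\cG^{(r)}(n,p)$ is a.a.s.\ won by Waiter if $p\geqslant(1+\eps)(q+1)p_H$, and by Client if $p\leqslant(1-\eps)(q+1)p_H$.
\end{theorem}

The hypothesis is known to hold in the following cases, among others.
\begin{itemize}
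\item The $k$th power of a Hamilton cycle for fixed $k\geqslant2$, with $p_H=(1+o(1))(e/n)^{1/k}$ (Zhukovskii~\cite{Zhu}; for $k\geqslant4$ also Makai, Pasch, Petrova and Schiller~\cite{MPPS}).
\item The tight Hamilton cycle for fixed $r\geqslant3$, with $p_H=(1+o(1))e/n$ (Dudek and Frieze~\cite{DF} for $r\geqslant4$, and Narayanan and Schacht~\cite{NS} in general).
\item The hypercube $Q_d$ with $n=2^d$, with $p_H=1/4+o(1)$ (Riordan~\cite{Rio}).
\end{itemize}
In each case $(q+1)p_H$ is therefore a sharp threshold for Waiter's win. On the complete board we obtain the following.

\begin{corollary}\label{cor:examples}
In Waiter-Client games on the complete graph or $r$-uniform hypergraph with $n$ vertices:
\begin{itemize}
\item[(i)] for fixed $k\geqslant2$, the threshold bias for the $k$th power of a Hamilton cycle is $(1+o(1))(n/e)^{1/k}$;
\item[(ii)] for fixed $r\geqslant3$, the threshold bias for a tight Hamilton cycle is $(1+o(1))n/e$;
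\item[(iii)] for $n=2^d$ large, Waiter can force a spanning hypercube if and only if $q\leqslant2$.
\end{itemize}
\end{corollary}

The order of magnitude in (i) was determined in~\cite{Nen26}.

Waiter's strategy maintains a conditional expectation, in the tradition of~\cite{ES}. Three steps of its analysis have counterparts in Nenadov's proof~\cite{Nen26}: looking for an offer among elements of comparable influence, sampling a set of twice the size of an offer, and discarding elements one at a time in a telescoping sum. The difficulty is that every discarded element changes the influences of the others. In~\cite{Nen26} these changes are controlled up to a constant factor.

We use two further ideas. First, we let Client name his reply to every possible offer, and find one element which he selects from a well spread family of offers. Averaging over this family is a change of measure with a nearly constant density, so on average the influences hardly change. Second, taking the minimum of $f$ between $X^-$ and $X^+$ earns Waiter a small gain from every offered element, whatever the sign of its influence. This gain pays for the errors.

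\section{Preliminaries}\label{sec:prelim}

We make no attempt to optimize absolute constants. Logarithms are natural unless a base is shown, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$. For a random variable $W$ we write $\|W\|_a=(\E|W|^a)^{1/a}$.

The following notation is used in Sections~\ref{sec:random}--\ref{sec:main}. Fix $q$ and $0\leqslant\eps\leqslant1/2$, and put $\beta=(1+\eps)\theta\leqslant3/4$. Let $R$ be a finite set; it will be the set of free elements at some point of the game. A \emph{labelling} is a vector $\omega\in\{0,*,1\}^R$. In the \emph{random labelling} the coordinates are independent, and
$$
\Prob[\omega_z=1]=(1-\eps)\theta,\qquad\Prob[\omega_z=*]=2\eps\theta,\qquad\Prob[\omega_z=0]=1-\beta .
$$
We write $\omega^{z\to a}$ for the labelling obtained by giving $z$ the label $a$. For $T\subseteq R$, we write $\omega^T$ for the labelling obtained by giving every element of $T$ the label $0$.

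A set $A\subseteq R$ \emph{fits} $\omega$ if it contains every element labelled $1$ and no element labelled $0$. Given a Lipschitz function $f:2^R\to\mathbb R$, define
$$
F(\omega)=\min\{f(A):A\text{ fits }\omega\}\qquad\text{and}\qquad V(f)=\E[F(\omega)].
$$
For $R=X$, the \emph{potential} $V(f)$ is the expectation in Theorem~\ref{thm:sandwich}. When $\eps=0$ it is the expectation in Theorem~\ref{thm:exact}. For $z\in R$, let
$$
\Delta_z(\omega)=F(\omega^{z\to1})-F(\omega^{z\to0}),\qquad d_z=\E[\Delta_z],\qquad s_z=\E|\Delta_z| .
$$
The map $A\mapsto A\cup\{z\}$ is a bijection from the sets fitting $\omega^{z\to0}$ to the sets fitting $\omega^{z\to1}$. Hence $|\Delta_z|\leqslant1$, and so $|d_z|\leqslant s_z\leqslant1$. Moreover,
\begin{equation}\label{eq:star}
F(\omega^{z\to*})=\min\{F(\omega^{z\to0}),F(\omega^{z\to1})\}=F(\omega^{z\to0})+\tfrac12\big(\Delta_z(\omega)-|\Delta_z(\omega)|\big).
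\end{equation}
In particular, changing one label changes $F$ by at most $1$.

If Waiter offers $Z\subseteq R$ and Client keeps $x\in Z$, then $f$ is replaced with the Lipschitz function $f_{Z,x}(A)=f(A\cup\{x\})$, defined for $A\subseteq R\setminus Z$. Its potential is
\begin{equation}\label{eq:after}
V(f_{Z,x})=\E\big[F\big((\omega^{Z\setminus\{x\}})^{x\to1}\big)\big].
\end{equation}

Section~\ref{sec:tools} contains three lemmas about Client's choices, and Section~\ref{sec:random} contains the estimates we need for the random labelling. In Section~\ref{sec:offer} we combine them to find Waiter's next offer. Theorems~\ref{thm:exact}--\ref{thm:lower} are proved in Section~\ref{sec:main}, and their consequences in Section~\ref{sec:games}. Section~\ref{sec:open} lists some open problems.

\section{Game-Theoretic Tools}\label{sec:tools}

Our first lemma says that, however Client chooses, there is an element which he selects from a well spread family of offers.

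\begin{lemma}\label{lem:spread}
Let $S$ be a set of size $r(q+1)$, where $r\geqslant2$ is real, and let $\rho=2/r$. Suppose that an element $c(Z)\in Z$ is specified for every $Z\subseteq S$ of size $q+1$. Then there are an element $x\in S$ and a random set $Y\subseteq S\setminus\{x\}$ of size $q$ such that $c(Y\cup\{x\})=x$ always holds, and
$$
\Prob[T\subseteq Y]\leqslant2\rho^{|T|}\qquad\text{for every }T\subseteq S .
$$
\end{lemma}

\begin{proof}
Let $U$ be a uniformly random subset of $S$ of size $u=2(q+1)$. Call $x\in U$ \emph{chosen in $U$} if $x=c(Z)$ for some $Z\subseteq U$. Among any $q+1$ elements of $U$ at least one is chosen in $U$, so at least $u-q\geqslant u/2$ elements are chosen in $U$. Therefore
$$
\sum_{x\in S}\Prob[x\in U\text{ and $x$ is chosen in }U]\geqslant\frac u2=\frac12\sum_{x\in S}\Prob[x\in U].
$$
Hence there is an $x$ for which $\Prob[x\text{ is chosen in }U\mid x\in U]\geqslant1/2$.

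Condition on the event that $x\in U$ and $x$ is chosen in $U$. Let $Y\subseteq U\setminus\{x\}$ be the first $q$-set, in some fixed order, with $c(Y\cup\{x\})=x$. If $x\in T$, then $T\not\subseteq Y$. Otherwise, $\Prob[T\subseteq Y]$ is at most twice the probability that a uniformly random $(u-1)$-subset of $S\setminus\{x\}$ contains $T$. That probability is at most $(u/|S|)^{|T|}=\rho^{|T|}$.
\end{proof}

The other two lemmas give strategies for Client. The first is the standard first moment criterion (see, e.g.,~\cite{TTT,BHKL,Nen26}).

\begin{lemma}\label{lem:firstmoment}
Let $\mathcal A\subseteq2^X$ satisfy $\sum_{A\in\mathcal A}\theta^{|A|}<1$. In the $(1:q)$ Waiter-Client game on $X$, Client can avoid claiming all elements of any $A\in\mathcal A$.
\end{lemma}

\begin{proof}
Give $A$ weight $0$ if Waiter owns one of its elements, and otherwise weight $\theta^j$, where $j$ is the number of its free elements. Consider an offer $Z$ and average over Client's $q+1$ replies. The average new weight of $A$ equals its old weight if $|A\cap Z|\leqslant1$, and is $0$ otherwise. So Client can keep the total weight below $1$, whereas a set which he owns entirely has weight $1$.
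\end{proof}

The next strategy is the greedy rule for the carpool problem, for which bounds of this form are well known~\cite{AANRSW,CNPTW}. We prove the version that we need.

\begin{lemma}\label{lem:carpool}
Let $X=P_1\cup\dots\cup P_M$ be a partition, where $q+1$ divides $|X|$. In the $(1:q)$ Waiter-Client game on $X$, Client can ensure that $|C\cap P_i|\leqslant\theta|P_i|+M-1$ for every $i$.
\end{lemma}

\begin{proof}
At any moment, let $w_i$ be the number of Client's elements in $P_i$, minus $\theta$ times the number of elements of $P_i$ offered in completed rounds. Among the parts which meet the current offer, Client picks one with the smallest $w_i$, and keeps an offered element of it. Write $w(I)=\sum_{i\in I}w_i$. We claim that, throughout the game,
\begin{equation}\label{eq:invariant}
w(I)\leqslant|I|(M-|I|)\qquad\text{for every }I\subseteq\{1,\dots,M\}.
\end{equation}
The case $|I|=1$ proves the lemma.

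Initially~\eqref{eq:invariant} holds. Suppose that it first fails after a round in which Client keeps an element of $P_i$, and that it fails for a set $I$ of size $a$. Since $w(I)$ increased in this round, we have $i\in I$, and the offer meets some $P_j$ with $j\notin I$. The increase is less than $1$, so $w(I)>a(M-a)-1$ before the round. Applying~\eqref{eq:invariant} at that time to $I\cup\{j\}$ and to $I\setminus\{i\}$ gives
\begin{align*}
w_j&<(a+1)(M-a-1)-a(M-a)+1=M-2a,\\
w_i&>a(M-a)-1-(a-1)(M-a+1)=M-2a .
\end{align*}
This contradicts the choice of $i$.
\end{proof}

\section{Properties of Random Labellings}\label{sec:random}

We first compute the effect of giving a single element to one of the players.

\begin{lemma}\label{lem:one}
Let $T\subseteq R$ and $z\in R\setminus T$. Put $g_z=-\theta\Delta_z+\eps\theta|\Delta_z|$ and $h_z=q\theta\Delta_z+\eps\theta|\Delta_z|$. Then
\begin{align*}
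\E[F(\omega^{T\cup\{z\}})]-\E[F(\omega^T)]&=\E[g_z(\omega^T)],\\
\E[F((\omega^T)^{z\to1})]-\E[F(\omega^T)]&=\E[h_z(\omega^T)].
\end{align*}
\end{lemma}

\begin{proof}
Fix all labels other than that of $z$; this determines $\Delta_z$. By~\eqref{eq:star}, the average of $F$ over the label of $z$ exceeds its value at the label $0$ by
$$
(1-\eps)\theta\Delta_z+\eps\theta(\Delta_z-|\Delta_z|)=\theta\Delta_z-\eps\theta|\Delta_z|=-g_z .
$$
This gives the first identity. The second follows because $g_z+\Delta_z=h_z$.
\end{proof}

The following is a standard martingale estimate for biased coins.

\begin{lemma}\label{lem:moment}
Let $L$ be a function of $n$ independent Bernoulli variables with mean $\beta$, where $\beta n\geqslant1$. Suppose that changing one variable changes $L$ by at most $b>0$. Then $\|L-\E L\|_8\leqslant5b\sqrt{\beta n}$.
\end{lemma}

\begin{proof}
Reveal the variables $\xi_1,\dots,\xi_n$ in order. The $i$th increment of the Doob martingale of $L$ has the form $(\xi_i-\beta)b_i$, where $b_i$ depends only on $\xi_1,\dots,\xi_{i-1}$ and $|b_i|\leqslant b$. It thus has absolute value at most $b$ and conditional variance at most $\beta b^2$. Since $e^u\leqslant1+u+u^2$ for $|u|\leqslant1$, we get
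$$
\E\big[e^{\lambda(L-\E L)}\big]\leqslant e^{\lambda^2\beta nb^2}\qquad\text{whenever }|\lambda|b\leqslant1 .
$$
Take $\lambda=\pm1/(b\sqrt{\beta n})$. Then $W=(L-\E L)/(b\sqrt{\beta n})$ satisfies $\E[\cosh W]\leqslant e$, and so $\E[W^8]\leqslant8!\,e<5^8$.
\end{proof}

A typical set of $q$ elements has a constant probability of containing a non-zero label. Nevertheless, the next lemma shows that relabelling a \emph{well spread} set of this size with zeros has little effect on any bounded function.

\begin{lemma}\label{lem:change}
Let $S\subseteq R$ have size $r(q+1)$, where $r\geqslant2$, and let $\rho=2/r$. Let $T$ be a random subset of $S$ of size at most $q$, and let $\cE$ be an event, with the pair $(T,\cE)$ independent of $\omega$. Suppose that, for some $w>0$,
$$
\Prob[\cE\text{ and }z\in T]\leqslant2\rho w\qquad\text{for every }z\in S .
$$
Then every function $h:\{0,*,1\}^R\to[-1,1]$ satisfies
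$$
\Big|\E\big[\mathbf 1_{\cE}\,h(\omega^T)\big]-\Prob[\cE]\,\E[h(\omega)]\Big|\leqslant500\,w\,r^{-1/2}\,(\E|h(\omega)|)^{7/8}.
$$
\end{lemma}

\begin{proof}
For fixed $T$, the labelling $\omega^T$ is distributed as $\omega$ conditioned on being $0$ throughout $T$. This event has probability $(1-\beta)^{|T|}$. Define
$$
L(\omega)=\E_{T,\cE}\Big[\mathbf 1_{\cE}\cdot(1-\beta)^{-|T|}\cdot\mathbf 1\{\omega_z=0\text{ for all }z\in T\}\Big].
$$
Then $\E[\mathbf 1_{\cE}\,h(\omega^T)]=\E[hL]$ and $\E L=\Prob[\cE]$. The quantity to be bounded is therefore $|\E[h\,(L-\E L)]|$.

The function $L$ depends only on the indicators of the events $\omega_z\neq0$ for $z\in S$. These are independent with mean $\beta$, and $2\leqslant\beta|S|=(1+\eps)r\leqslant3r/2$. Since $\beta\leqslant3/(2(q+1))$, we have $(1-\beta)^{-1}\leqslant1+3/q$, and hence $(1-\beta)^{-|T|}\leqslant e^3$. Changing the indicator of $z$ thus changes $L$ by at most
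$$
e^3\,\Prob[\cE\text{ and }z\in T]\leqslant4e^3w/r .
$$
By Lemma~\ref{lem:moment},
$$
\|L-\E L\|_8\leqslant5\cdot\frac{4e^3w}{r}\cdot\sqrt{3r/2}\leqslant500\,w\,r^{-1/2}.
$$
As $|h|\leqslant1$, we have $\|h\|_{8/7}\leqslant(\E|h|)^{7/8}$. H\"older's inequality completes the proof.
\end{proof}

\section{Choosing an Offer}\label{sec:offer}

In this section $f:2^R\to\mathbb R$ is an arbitrary Lipschitz function. We first show that any large set of elements with similar influences contains a good offer.

\begin{lemma}\label{lem:window}
Let $S\subseteq R$ have size $r(q+1)$, where $r\geqslant2$. Suppose that $a\leqslant s_z\leqslant\sigma$ and $|d_y-d_z|\leqslant\eta$ for all $y,z\in S$. Then there is a set $Z\subseteq S$ of size $q+1$ such that, for every $x\in Z$,
$$
V(f_{Z,x})\geqslant V(f)+\eps a-\eta-2000\,\sigma^{7/8}r^{-1/2}.
$$
\end{lemma}

\begin{proof}
For every $Z\subseteq S$ of size $q+1$, let $c(Z)$ be an element $x\in Z$ which minimizes $V(f_{Z,x})$. Let $x$, $Y$ and $\rho=2/r$ be given by Lemma~\ref{lem:spread}, with $Y$ independent of $\omega$. It suffices to prove that
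\begin{equation}\label{eq:goal}
D:=\E_Y\big[V(f_{Y\cup\{x\},x})\big]-V(f)\geqslant\eps a-\eta-2000\,\sigma^{7/8}r^{-1/2}.
\end{equation}
Indeed, some outcome $Y$ then does at least as well as the average, and $x$ is a minimizer for $Z=Y\cup\{x\}$.

Fix a linear order on $S$, and let $Y_y=\{z\in Y:z<y\}$ for $y\in S$. Give the elements of $Y$ the label $0$ one at a time, in increasing order, and then give $x$ the label $1$. By~\eqref{eq:after} and Lemma~\ref{lem:one},
\begin{equation}\label{eq:telescope}
D=\E[h_x(\omega^Y)]+\sum_{y\in S}\E\big[\mathbf 1\{y\in Y\}\,g_y(\omega^{Y_y})\big].
\end{equation}
Put $\pi_y=\Prob[y\in Y]$, so that $\sum_y\pi_y=q$. We compare~\eqref{eq:telescope} with the same expression without the relabellings, namely
\begin{align}
D_0&:=\E[h_x(\omega)]+\sum_{y\in S}\pi_y\,\E[g_y(\omega)]\notag\\
&=\theta\sum_{y\in S}\pi_y(d_x-d_y)+\eps\theta\Big(s_x+\sum_{y\in S}\pi_ys_y\Big)\geqslant-\eta+\eps a .\label{eq:main}
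\end{align}
Here the inequality uses $q\theta\leqslant1$ and $(q+1)\theta=1$.

We have $|h_x|\leqslant|\Delta_x|$, and $\Prob[z\in Y]\leqslant2\rho$ for every $z$. Apply Lemma~\ref{lem:change} with $T=Y$, with $\cE$ the sure event and with $w=1$. This gives
$$
\big|\E[h_x(\omega^Y)]-\E[h_x(\omega)]\big|\leqslant500\,r^{-1/2}\sigma^{7/8}.
$$
Next, fix $y\in S$. We have $|g_y/\beta|\leqslant|\Delta_y|$. Also $\Prob[y\in Y\text{ and }z\in Y_y]\leqslant2\rho^2$ for every $z$, since this event is empty when $z=y$. Apply Lemma~\ref{lem:change} to $g_y/\beta$, with $T=Y_y$, $\cE=\{y\in Y\}$ and $w=\rho$. This gives
$$
\Big|\E\big[\mathbf 1\{y\in Y\}\,g_y(\omega^{Y_y})\big]-\pi_y\E[g_y(\omega)]\Big|\leqslant500\,\beta\rho\,r^{-1/2}\sigma^{7/8}.
$$
Since $\beta\rho|S|=2(1+\eps)\leqslant3$, summing these bounds yields $|D-D_0|\leqslant2000\,r^{-1/2}\sigma^{7/8}$. Together with~\eqref{eq:main}, this proves~\eqref{eq:goal}.
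\end{proof}

A suitable set $S$ can be found by the pigeonhole principle. In the next lemma, $\eps^{-3}$ is read as $\infty$ when $\eps=0$.

\begin{lemma}\label{lem:round}
There is an absolute constant $K_0$ with the following property. If $t$ is a positive integer and $|R|\geqslant t(q+1)$, then there is a set $Z\subseteq R$ of size $q+1$ such that, for every $x\in Z$,
$$
V(f_{Z,x})\geqslant V(f)-K_0\min\{t^{-1/3},\ \eps^{-3}t^{-4/3}\}.
$$
\end{lemma}

\begin{proof}
Let $t_0=34^6$, and suppose first that $t<t_0$. For any $Z$ and $x$, the expected number of labels changed in~\eqref{eq:after} is at most $1+q\beta\leqslant3$. Hence $V(f_{Z,x})\geqslant V(f)-3$, which suffices if $K_0\geqslant3t_0^{4/3}$.

Now let $t\geqslant t_0$, and let $J=\lceil2\log_2t\rceil$, so that $t^{-2}/2<2^{-J}\leqslant t^{-2}$. Partition $R$ into the sets
$$
R_j=\{z:2^{-j-1}<s_z\leqslant2^{-j}\}\quad(0\leqslant j<J),\qquad R_J=\{z:s_z\leqslant2^{-J}\}.
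$$
Since $\sum_{j\geqslant0}2^{-j/4}<7$, there is a $j$ with $|R_j|\geqslant\sigma^{1/4}|R|/7$, where $\sigma=2^{-j}$. For $z\in R_j$ we have $d_z\in[-\sigma,\sigma]$. Split this interval into $\lceil t^{1/3}\rceil\leqslant2t^{1/3}$ intervals of equal length. One of them yields a set $S\subseteq R_j$ on which the values $d_z$ differ by at most $\eta=2\sigma t^{-1/3}$, and for which
$$
r:=\frac{|S|}{q+1}\geqslant\frac{\sigma^{1/4}t^{2/3}}{14}\geqslant\frac{t^{1/6}}{17}\geqslant2 .
$$
Apply Lemma~\ref{lem:window} to $S$, with $a=\sigma/2$ if $j<J$ and $a=0$ if $j=J$. We obtain a set $Z$ such that, for every $x\in Z$,
$$
V(f)-V(f_{Z,x})\leqslant2\sigma t^{-1/3}+2000\sqrt{14}\,\sigma^{3/4}t^{-1/3}-\eps a\leqslant B\sigma^{3/4}t^{-1/3}-\eps a,
$$
where $B=7500$. The right-hand side is always at most $Bt^{-1/3}$.

It remains to obtain the second bound when $\eps>0$. If $j=J$, then $\sigma\leqslant t^{-2}$, and the right-hand side is at most $Bt^{-11/6}\leqslant B\eps^{-3}t^{-4/3}$. If $j<J$, then the right-hand side is positive only when $\sigma^{1/4}<2B\eps^{-1}t^{-1/3}$. In that case it is at most
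$$
B\big(2B\eps^{-1}t^{-1/3}\big)^3t^{-1/3}=8B^4\eps^{-3}t^{-4/3}.
$$
We may thus take $K_0=\max\{3t_0^{4/3},8B^4\}$.
\end{proof}

\section{Games with a Lipschitz Score}\label{sec:main}

\noindent\emph{Proof of Theorems~\ref{thm:exact} and~\ref{thm:sandwich}.}
We treat both theorems together, taking $\eps=0$ for the first. For $t=m,m-1,\dots,0$, consider the position after $m-t$ rounds. Let $C_t$ be Client's set at this point, and define $f_t(A)=f(C_t\cup A)$ for sets $A$ of free elements. In particular, $f_m=f$.

\paragraph{Waiter's strategy:} For $t\geqslant1$ there are at least $t(q+1)$ free elements. Waiter offers the set $Z$ obtained by applying Lemma~\ref{lem:round} to $f_t$.

\medskip
If Client keeps $x$, then $f_{t-1}=(f_t)_{Z,x}$. Hence, however Client plays,
$$
V(f_0)\geqslant V(f)-K_0\Sigma,\qquad\text{where }\ \Sigma=\sum_{t=1}^m\min\{t^{-1/3},\ \eps^{-3}t^{-4/3}\}.
$$
After $m$ rounds at most $q$ elements are free. The set of those labelled $1$ fits the labelling and has expected size at most $q\theta\leqslant1$. Therefore $V(f_0)\leqslant f(C_0)+1$. Under either set of rules, Client receives at most one further element, so $f(C)\geqslant f(C_0)-1$. Altogether,
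$$
f(C)\geqslant V(f)-K_0\Sigma-2 .
$$
We always have $\Sigma\leqslant\sum_{t\leqslant m}t^{-1/3}\leqslant\frac32m^{2/3}$. If $\eps>0$, then we split the sum at $u=\lceil\eps^{-3}\rceil\leqslant2\eps^{-3}$ and get
$$
\Sigma\leqslant\tfrac32u^{2/3}+3\eps^{-3}u^{-1/3}\leqslant6\eps^{-2}.
$$
Both theorems follow with $K=6K_0+2$. \hfill$\Box$

\bigskip
\noindent\emph{Proof of Theorem~\ref{thm:lower}.}
For (i), let $M=\lfloor(m/144)^{1/3}\rfloor\geqslant1$ and $t=144M^2$. Partition a set $X$ of size $m(q+1)$ into parts $P_1,\dots,P_M$ of size $t(q+1)$ and one further, possibly empty, part. Define
$$
f(A)=\sum_{i=1}^M\max\{|A\cap P_i|-t,\,0\}.
$$
This function is increasing and Lipschitz. By Lemma~\ref{lem:carpool}, applied with $M+1$ parts, Client can ensure that $|C\cap P_i|\leqslant t+M$ for every $1\leqslant i\leqslant M$. Then $f(C)\leqslant M^2$.

On the other hand, $W=|X_\theta\cap P_i|-t$ is a centred binomial variable with variance $v=t(1-\theta)\geqslant t/2$, and $\E[W^4]\leqslant3v^2+v\leqslant4v^2$. By H\"older's inequality, $\E|W|\geqslant v^{3/2}/\E[W^4]^{1/2}\geqslant\sqrt v/2$. Hence
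$$
\E[\max\{W,0\}]=\tfrac12\E|W|\geqslant\tfrac14\sqrt{t/2}\geqslant2M .
$$
It follows that $\E[f(X_\theta)]\geqslant2M^2$. So Client can ensure $f(C)\leqslant\E[f(X_\theta)]-M^2$, which proves (i).

For (ii), use the same construction with $M=\lfloor1/(288\eps)\rfloor$ and $m=144M^3$. In the standard coupling, $X_\theta\setminus X^-$ has expected size $\eps m\leqslant M^2/2$. Therefore $\E[f(X^-)]\geqslant3M^2/2$, and Client can ensure $f(C)\leqslant\E[f(X^-)]-M^2/2$. \hfill$\Box$

\section{Waiter-Client and Client-Waiter Games}\label{sec:games}

We first restate Theorem~\ref{thm:sandwich} for properties, which need not be monotone.

\begin{corollary}\label{cor:property}
Let $0<\eps\leqslant1/2$ and let $\cQ\subseteq2^X$. Suppose that, with probability at least $1/2$, the family $\cQ$ contains every set $B$ with
$$
|X^-\setminus B|+|B\setminus X^+|\leqslant2K\eps^{-2}.
$$
Then Waiter can force $C\in\cQ$.
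\end{corollary}

\begin{proof}
We may assume that $\cQ\neq2^X$. The function $f(A)=\min_{B\notin\cQ}|A\triangle B|$ is non-negative and Lipschitz. If $X^-\subseteq A\subseteq X^+$, then $|A\triangle B|\geqslant|X^-\setminus B|+|B\setminus X^+|$ for every $B$. So, with probability at least $1/2$, we have $f(A)>2K\eps^{-2}$ for all such $A$. By Theorem~\ref{thm:sandwich}, Waiter can force $f(C)>0$, which means that $C\in\cQ$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:property} controls several parameters at once, and from both sides. For example, the clique number and the chromatic number are monotone, and change by at most $1$ when an edge is added. Their typical values in $\cG(n,p)$ are known (see~\cite{Bol}). Letting $\eps$ tend to $0$ slowly, we see that in the $(1:1)$ game on $E(K_n)$ Waiter can force both Client's graph and its complement to have clique number $(2+o(1))\log_2n$ and chromatic number $(1+o(1))n/(2\log_2n)$.
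\end{remark}

\noindent\emph{Proof of Theorem~\ref{thm:criteria}.}
Let $\delta=\eps/2$, $\ell=2K\delta^{-2}$ and $k=1+\ell\log_2(2/\delta)$. Since $\theta\leqslant1/2$, we have
\begin{equation}\label{eq:k}
2^{-k}\leqslant\delta^\ell/2\qquad\text{and}\qquad\theta^k\leqslant(\delta\theta)^\ell/2 .
\end{equation}
In this proof $X^-$ and $X^+$ have densities $(1-\delta)\theta$ and $(1+\delta)\theta$, and we apply Corollary~\ref{cor:property} with $\delta$ in place of $\eps$.

For (i), let $\cB$ be the event that $X^-\setminus T\notin\cF$ for some set $T\subseteq X^-$ of size at most $\ell$. Deleting each element of $X^-$ independently with probability $\delta/(1-\delta)\geqslant\delta$ produces a set distributed as $X_{(1-\eps)\theta}$. If $\cB$ holds, then with conditional probability at least $\delta^\ell$ all of $T$ is deleted, and the resulting set is not in $\cF$. Hence
$$
\Prob[\cB]\,\delta^\ell\leqslant\Prob[X_{(1-\eps)\theta}\notin\cF]\leqslant2^{-k},
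$$
and $\Prob[\cB]\leqslant1/2$ by~\eqref{eq:k}. When $\cB$ fails, every set $B$ with $|X^-\setminus B|\leqslant\ell$ belongs to $\cF$. So Corollary~\ref{cor:property} applies with $\cQ=\cF$.

For (ii), let $\cB$ be the event that $X^+\cup T\in\cF$ for some set $T\subseteq X\setminus X^+$ of size at most $\ell$. Adding each element of $X\setminus X^+$ independently with probability $\delta\theta/(1-(1+\delta)\theta)\geqslant\delta\theta$ produces a set distributed as $X_{(1+\eps)\theta}$. As before,
$$
\Prob[\cB]\,(\delta\theta)^\ell\leqslant\Prob[X_{(1+\eps)\theta}\in\cF]\leqslant\theta^k,
$$
and $\Prob[\cB]\leqslant1/2$ by~\eqref{eq:k}. When $\cB$ fails, no set $B$ with $|B\setminus X^+|\leqslant\ell$ belongs to $\cF$. So Corollary~\ref{cor:property} applies with $\cQ=2^X\setminus\cF$. \hfill$\Box$

\bigskip
\noindent\emph{Proof of Theorem~\ref{thm:H}.}
Let $G\sim\cG^{(r)}(n,p)$. Suppose first that $p\geqslant(1+\eps)(q+1)p_H$. Fix $0<\delta<1$ with $(1-\delta)(1+\eps)\geqslant1+\eps/2$. Let $G'$ be obtained by keeping each edge of $G$ independently with probability $(1-\delta)\theta$. Then $G'\sim\cG^{(r)}(n,p')$ for some $p'\geqslant(1+\eps/2)p_H$, so a.a.s.\ $G'$ contains a copy of $H$. By Markov's inequality, a.a.s.\ $G$ satisfies
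$$
\Prob[G'\text{ contains no copy of }H\mid G]\leqslant2^{-k(\delta)}.
$$
Waiter wins on every such $G$ by Theorem~\ref{thm:criteria}(i).

Now suppose that $p\leqslant(1-\eps)(q+1)p_H$. Let $\mathcal A$ be the family of edge sets of copies of $H$ in $G$. Then
$$
\E\Big[\sum_{A\in\mathcal A}\theta^{|A|}\Big]=N(H)(p\theta)^{e(H)}\leqslant(1-\eps)^{e(H)}=o(1).
$$
Hence a.a.s.\ the sum is less than $1$, and Client wins by Lemma~\ref{lem:firstmoment}. \hfill$\Box$

\bigskip
\noindent\emph{Proof of Corollary~\ref{cor:examples}.}
Take $p=1$ in Theorem~\ref{thm:H}, and use the results listed after it. This gives (i) and (ii). It also shows that Waiter wins in (iii) when $q\leqslant2$, since then $(q+1)p_H\leqslant3/4+o(1)$. The hypercube has $nd/2$ edges and at most $n!$ copies in $K_n$. For $q\geqslant3$, the sum in Lemma~\ref{lem:firstmoment} is therefore at most $n!\,4^{-nd/2}=n!/n^n<1$, and Client wins. \hfill$\Box$

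\section{Concluding remarks and open problems}\label{sec:open}

We have shown that Waiter can always do as well as the random set of density $1/(q+1)$, and we have determined the order of the worst possible error. The best value of $k(\eps)$ in Theorem~\ref{thm:criteria} is still unknown. Our proof gives $O(\eps^{-2}\log(2/\eps))$. In the construction for Theorem~\ref{thm:lower}(ii), Client keeps $|C\cap P_i|\leqslant t+M$ for all $i$. By the Paley--Zygmund inequality, $X^-$ violates each of these $M$ independent conditions with probability bounded away from $0$. So $k(\eps)=\Omega(1/\eps)$ is necessary in part (i), and it would be interesting to know whether this also suffices.

The proof of Lemma~\ref{lem:window} does not say how to find a good offer quickly. Is there a randomized strategy which achieves the bound of Theorem~\ref{thm:exact} in polynomial time, given an oracle for $f$?

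Finally, Waiter sometimes does much better than the random set, and Theorem~\ref{thm:criteria} is then not tight. The main example is Hamiltonicity. On $K_n$ the threshold bias of the Waiter-Client game is linear~\cite{BHKL}, whereas the random graph suggests $n/\log n$. Lemma~\ref{lem:firstmoment} bounds it by $(1+o(1))n/e$, and Corollary~\ref{cor:examples} shows that the first moment bound is asymptotically exact for every fixed higher power of the cycle. Our method does not determine the constant for the Hamilton cycle itself.

\end{document}
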